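\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Fr}{Fr\'echet }
\newcommand{\dfr}{d_{\mathrm{F}}}
\newcommand{\ddfr}{d_{\mathrm{dF}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{{\diamond}}
\newcommand{\wild}{{\ast}}
\newcommand{\PSETH}{\textsf{Planar-SETH}}
\newcommand{\CNFSAT}{\textsf{CNF-SAT}}
\newcommand{\Pair}{\textsf{Program-Pair}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\erase}{\mathsf{erase}}
\newcommand{\shift}{\mathsf{shift}}
\newcommand{\spike}{\Lambda}

\title{Why walking the dog still takes time: approximating the \Fr distance below factor 3 is as hard as satisfiability of planar branching programs}
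\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bringmann proved in 2014 that the \Fr distance has no strongly subquadratic algorithm unless \CNFSAT\ can be solved in time $\Oh^*((2-\delta)^N)$. His theorem has since been strengthened in two incomparable ways. Buchin, Ophelders, and Speckmann excluded $(3-\eps)$-approximations on the real line, under the same assumption. Abboud and Bringmann weakened the assumption from CNFs to general formulas, but only for computing the discrete distance exactly in the plane.

We prove a lower bound that contains both results and rests on a still weaker assumption. A strongly subquadratic $(3-\eps)$-approximation on the line, for either the continuous or the discrete distance, would give an $\Oh^*((2-\delta)^N)$ satisfiability algorithm for \emph{planar nondeterministic branching programs}. These programs simulate formulas with near-linear overhead, while no polynomial simulation in the other direction is known. The factor 3 is optimal by a recent algorithm of van der Horst and Ophelders.

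We also (1) extend the bound to curves with imbalanced numbers of vertices, (2) raise the inapproximability factor for $c$-packed curves from $1.001$ to $3-\eps$, and (3) show that planar programs capture exactly what pairs of discrete \Fr gadgets can compute.
\end{abstract}

\section{Introduction}

A person and a dog each follow a curve from start to end, and neither may turn back. The shortest leash that permits such a walk is the (continuous) \Fr distance of the two curves. In the discrete variant, both hop from vertex to vertex.

For polygonal curves with $n$ and $m \le n$ vertices, the classical algorithms take time $\Oh(nm\log n)$ in the continuous case~\cite{AG95} and $\Oh(nm)$ in the discrete case~\cite{EM94}. All later exact algorithms, most recently those of Chan and Hair~\cite{CH26}, save only polylogarithmic factors. Constant-factor approximations, however, are now possible in \emph{strongly subquadratic} time, that is, in time $\Oh(n^{2-\delta})$ for some $\delta>0$. Cheng, Huang, and Zhang~\cite{CHZ25} achieved the factor $7+\eps$, and Liu and Wang~\cite{LW26} achieved $5+\eps$. Van der Horst and Ophelders~\cite{HO26} achieved $3+\eps$ in time $\tilde\Oh(nm^{2/3})$.

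Bringmann~\cite{Bri14} gave the first evidence that the quadratic barrier is real. He showed that a strongly subquadratic $1.001$-approximation in the plane would solve \CNFSAT\ on $N$ variables in time $\Oh^*((2-\delta)^N)$, where $\Oh^*$ hides factors polynomial in the input size. One line of work then improved the \emph{conclusion}, up to the factor $3-\eps$ on the real line~\cite{BM16,BOS19}. Another improved the \emph{assumption}. Following Abboud, Hansen, Vassilevska Williams, and Williams~\cite{AHVW16}, Abboud and Bringmann~\cite{AB18} replaced CNFs by arbitrary De Morgan formulas, for the exact discrete distance in the plane. To our knowledge, all previous hardness results for approximating the \Fr distance in strongly subquadratic time start from \CNFSAT\ or from Orthogonal Vectors.

\paragraph{Hypotheses beyond SETH}
The choice of assumption has become pressing. In October 2026 it was announced that $k$-SAT can be solved in time $2^{o(N)}$ for every fixed~$k$, which refutes the Strong Exponential Time Hypothesis (SETH); see~\cite{OAI26} and the account in~\cite{Chu26}. The hypotheses on CNFs of unbounded width and on Orthogonal Vectors remain open~\cite{MIT26,Chu26}, but both used to draw support from SETH.

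We use a more powerful model of computation. A \emph{planar program} is a layered nondeterministic branching program whose edges between consecutive layers do not cross (see Section~\ref{sec:prelim}). Reachability in such graphs was studied in~\cite{BLMS98,ABCDR09}.

\paragraph{Hypothesis \PSETH:} \emph{For no $\delta>0$ can the satisfiability of planar programs on $N$ variables be decided in time $\Oh^*((2-\delta)^N)$.}

\medskip
A formula of size $s$ has an equivalent planar program of size $\Oh(s\log s)$ (Lemma~\ref{lem:formula}). So \PSETH\ follows from the corresponding hypothesis for formulas, which follows from the hypothesis for CNFs used in~\cite{Bri14}. Neither converse is known. The standard simulation turns a planar program of size $S$ into a formula of size $S^{\Oh(\log S)}$. Through it, the reduction of~\cite{AB18} handles programs of size $2^{o(\sqrt N)}$, whereas ours handles size $2^{o(N)}$. Refuting \PSETH\ with a deterministic algorithm would show that $\mathsf{E}^{\mathsf{NP}}$ has no polynomial-size formulas~\cite{AHVW16}.

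\paragraph{Main result}
We obtain the strongest known conclusion from this weaker assumption.

\begin{theorem}\label{thm:main}
Let $\eps,\delta>0$. Unless \PSETH\ fails, neither the continuous nor the discrete \Fr distance of curves in $\R$ has a $(3-\eps)$-approximation with runtime $\Oh(n^{2-\delta})$. This holds even if all vertices lie in $\{0,1,\ldots,9\}$.
\end{theorem}

By~\cite{HO26}, the constant 3 cannot be increased. The theorem compares with earlier work as follows.

\begin{center}
\begin{tabular}{lllll}
 & satisfiability of & factor & space & variant\\ \hline
Bringmann~\cite{Bri14} & CNFs & $1.001$ & $\R^2$ & both\\
Bringmann, Mulzer~\cite{BM16} & CNFs & $1.399$ & $\R$ & discrete\\
Buchin, Ophelders, Speckmann~\cite{BOS19} & CNFs & $3-\eps$ & $\R$ & both\\
Abboud, Bringmann~\cite{AB18} & formulas & exact & $\R^2$ & discrete\\
Theorem~\ref{thm:main} & planar programs & $3-\eps$ & $\R$ & both
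\end{tabular}
\end{center}

Our reduction is also efficient. A formula of size $s$ yields curves with $\Oh(2^{N/2}s\log^3 s)$ vertices, close to the $\Oh(2^{N/2}s)$ of~\cite{AB18}. Hence a $(3-\eps)$-approximation on the line with $\Oh(n^2/\log^C n)$ operations would decide formula satisfiability with $\Oh(2^Ns^2\log^6 s/N^C)$ operations. The barrier of~\cite{AB18} against shaving many logarithmic factors thus extends to approximation algorithms.

\paragraph{Extensions}
In the spirit of~\cite{Bri14}, we say that a bound holds \emph{for any polynomial restriction of} a parameter $\alpha$ if, for all constants $0<\gamma<1$ and $\kappa>0$, it holds on the instances with $n^{\gamma-\kappa}\le\alpha\le n^{\gamma+\kappa}$. On the line, imbalanced instances are easier than balanced ones~\cite{BD24,Bla26}. In the plane they are not.

\begin{theorem}\label{thm:imbalanced}
Let $\eps,\delta>0$. Unless \PSETH\ fails, neither the continuous nor the discrete \Fr distance in $(\R^2,\ell_\infty)$ has a $(3-\eps)$-approximation with runtime $\Oh((nm)^{1-\delta})$, for any polynomial restriction of $m$. In the Euclidean plane the same holds with the factor $3/\sqrt2-\eps$.
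\end{theorem}

Blank~\cite{Bla26} proved such bounds from Orthogonal Vectors. Her factor for $\ell_\infty$ is the same, and it is optimal. Her Euclidean factor $1+\sqrt2-\eps$ is better than ours. The gain in Theorem~\ref{thm:imbalanced} is therefore in the assumption only.

One may ask whether better gadgets could weaken the assumption further. In Section~\ref{sec:limit} we show that every test of the form ``these two gadget curves have small discrete \Fr distance'' is itself a planar program of polynomial size.

\paragraph{Realistic input curves}
On $c$-packed curves, a $(1+\eps)$-approximation takes time $\tilde\Oh(cn)$ for constant $\eps$~\cite{DHW12,BK15}. Bringmann~\cite{Bri14} gave a matching lower bound for the factor $1.001$. We improve both the factor and the assumption.

\begin{theorem}\label{thm:packed}
Let $\eps,\delta>0$. Unless \PSETH\ fails, neither the continuous nor the discrete \Fr distance of $c$-packed curves in the Euclidean plane has a $(3-\eps)$-approximation with runtime $\Oh((cn)^{1-\delta})$, for any polynomial restriction of $c$.
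\end{theorem}

\paragraph{Outline of the main result}
As in~\cite{Wil05,Bri14}, we split the variables into two halves and let each curve list the assignments of one half. The reduction of~\cite{AB18} evaluates a formula by nesting geometric gadgets, and a fixed gap is hard to maintain through such a recursion. We avoid nesting altogether. The current node of the program is stored in the \emph{offset} between the positions on the two curves.

We first carry this out for strings. A binary text is matched against a pattern made of ones, wildcards, and optional zeros. A one in the pattern can forbid a chosen offset, and an optional zero lets a chosen offset grow by one. These two operations simulate any layer without crossings. We then replace every symbol by a spike on the line and separate the spikes by fillers. The fillers are chosen so that skipping an optional symbol needs a leash of length 1, while any illegal move needs length 3.

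Several ingredients have precedents. Encoding bits by the heights of peaks, so that a fit costs 1 and a clash costs 3, comes from~\cite{BOS19}. Matching restricted regular expressions is known to be hard from Orthogonal Vectors~\cite{BI16} and from formulas~\cite{Sch20}. For Theorem~\ref{thm:imbalanced} we borrow from Blank~\cite{Bla26} the idea of winding both curves around a point at which the shorter curve can wait. Our contributions are the simulation of planar programs by these very simple patterns and the gap-preserving translation of the patterns into curves.

\paragraph{Remark: Orthogonal Vectors}
Our reduction really starts from the following analogue of the Formula-Pair problem of~\cite{AB18}. In \Pair\ we are given a planar program on two groups of variables $x,y$, a set $A$ of assignments to $x$, and a set $B$ of assignments to $y$. The question is whether the program accepts some $(a,b)\in A\times B$. Orthogonal Vectors is the special case of the width-2 program for $\bigwedge_i(\neg x_i\vee\neg y_i)$. So the conclusion of Theorem~\ref{thm:main} also follows from the Orthogonal Vectors hypothesis, as in~\cite{BOS19}.

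\paragraph{Organization}
Section~\ref{sec:prelim} defines curves, programs, and patterns. Section~\ref{sec:general} treats general curves. It reduces programs to patterns (Section~\ref{sec:basic}) and patterns to curves (Section~\ref{sec:curves}), and then covers the imbalanced case (Section~\ref{sec:imbalanced}) and the limits of gadget reductions (Section~\ref{sec:limit}). Section~\ref{sec:packed} treats $c$-packed curves.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$ and take logarithms to base 2. A curve is given by a sequence of vertices, in which repetitions are allowed, and is viewed as a piecewise linear map on an interval. The curve $P\circ Q$ has the vertices of $P$ followed by those of $Q$.

\paragraph{Variants of the \Fr distance}
A \emph{continuous traversal} of $(P,Q)$ moves one point along each curve from start to end, continuously and monotonically in the parameter. A \emph{discrete traversal} is a sequence of vertex pairs, leading from the first vertices to the last, in which each step advances one or both curves by one vertex. The \emph{width} of a traversal is the largest distance between simultaneous positions. The infimum of the widths is $\dfr(P,Q)$ for continuous traversals and $\ddfr(P,Q)$ for discrete ones.

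Linear interpolation shows $\dfr\le\ddfr$ in every norm. Hence a $(3-\eps)$-approximation for either variant distinguishes instances with $\ddfr\le1$ from instances with $\dfr\ge3$. Discrete traversals of $(P,Q)$ and $(P',Q')$ concatenate to one of $(P\circ P',Q\circ Q')$.

\paragraph{Realistic input curves}
A curve is \emph{$c$-packed} if its length inside any ball of radius $r$ is at most $cr$~\cite{DHW12}. It is \emph{$\Theta(c)$-packed} if the least valid parameter is $\Theta(c)$.

\paragraph{Satisfiability}
A \emph{planar program} $\Gamma$ of length $T\ge1$ and width $W$ has layers $V_0,\ldots,V_T$. Each layer has at most $W$ nodes, numbered $0,1,\ldots$ from bottom to top. Between $V_{t-1}$ and $V_t$ there is a set of edges $(i,j)$, directed towards $V_t$, with no two edges $(i,j),(i',j')$ such that $i<i'$ and $j>j'$. Distinct edges of this set have distinct sums $i+j$, so there are fewer than $2W$ of them. Each edge is labeled by a literal or by ``true''. The \emph{size} of $\Gamma$ is $S=TW$.

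Fix an assignment. For $R\subseteq V_0$, let $\Gamma(R)\subseteq V_T$ be the set of nodes reachable from $R$ along edges whose labels are true. The program is \emph{closed} if $|V_0|=|V_T|=1$, and it then \emph{accepts} if $\Gamma(V_0)\neq\emptyset$. Satisfiability and \Pair\ refer to closed programs.

From a closed program $\Gamma$ we derive two programs whose first and last layers are $\{0,1\}$. We view a subset of $\{0,1\}$ as a pair of bits $(\mathit{done},\mathit{wait})$, where node 0 is $\mathit{done}$. All added edges are labeled ``true''.
\begin{itemize}
\item $\Gamma^\wedge$ is $\Gamma$ with a path drawn below it. It maps $(\mathit{done},\mathit{wait})$ to $(\mathit{done},\mathit{wait}\wedge\Gamma)$.
\item $\Gamma^\vee$ is $\Gamma$ with one path below it and one above it. It starts with an extra step with edges $(0,0),(1,1),(1,2)$ and ends with an extra step with edges $(0,0),(1,0),(2,1)$. It maps $(\mathit{done},\mathit{wait})$ to $(\mathit{done}\vee(\mathit{wait}\wedge\Gamma),\mathit{wait})$.
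\end{itemize}
Both are planar, with length at most $T+2$ and width at most $W+2$.

\begin{lemma}\label{lem:formula}
A De Morgan formula $F$ with $s$ leaves can be converted in polynomial time into an equivalent closed planar program of length at most $4s-2$ and width at most $2\log s+2$.
\end{lemma}
\begin{proof}
We use induction on $s$ and follow a heavy path. Write $F=F_0$ and $F_{i-1}=G_i\odot_i F_i$ for $i\in[r]$, where $\odot_i\in\{\wedge,\vee\}$, the formula $G_i$ has at most as many leaves as $F_i$, and $F_r$ is a literal. Let $\Gamma_i$ be the program for $G_i$.

Start with one edge, labeled ``true'', from a single node to the node $\mathit{wait}$ of a two-node layer. Then run $\Gamma_1^{\odot_1},\ldots,\Gamma_r^{\odot_r}$. After the $i$-th of these programs we have $F=\mathit{done}\vee(\mathit{wait}\wedge F_i)$. Finish by joining $\mathit{done}$ and $\mathit{wait}$ to a single node, with labels ``true'' and $F_r$, respectively.

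The formulas $G_i$ have $s-1$ leaves in total and at most $s/2$ each. So the length is at most $2+4(s-1)$, and the width is at most $2\log(s/2)+4=2\log s+2$.
\end{proof}

The next observation is the analogue of~\cite[Lemma~2.1]{Bri14}.

\begin{lemma}\label{lem:small}
Let $\xi>0$. To refute \PSETH\ it suffices to handle programs with $S\le2^{\xi N}$ and $N$ larger than any given constant.
\end{lemma}
\begin{proof}
On the remaining programs, exhaustive search takes time $\Oh(2^NS)=\Oh(S^{1+1/\xi})=\Oh^*(1)$.
\end{proof}

\paragraph{Patterns}
A \emph{text} is a binary string. A \emph{pattern} is a string over $\{1,\wild,\opt\}$, read as a regular expression. The symbol $1$ matches a one, $\wild$ matches any one bit, and $\opt$ matches a zero or the empty string. Thus $\pi$ \emph{matches} $t$ if and only if there is a strictly increasing map $\phi$ from the positions of $t$ to those of $\pi$ such that
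\begin{itemize}
\item[(M1)] every $j$ with $\pi_j\ne\opt$ is in the image of $\phi$, and
\item[(M2)] $\pi_{\phi(i)}=1$ implies $t_i=1$, and $\pi_{\phi(i)}=\opt$ implies $t_i=0$.
\end{itemize}
A pattern is \emph{separated} if no two symbols $\opt$ are adjacent.

In a fixed infinite text, we say that we are \emph{at position $p$} after reading $p$ symbols. For a set $I$ of positions, $I\cdot\pi$ denotes the set of positions reached by starting in $I$ and reading a string that $\pi$ matches.

\section{General curves}\label{sec:general}

Throughout this section, $(\Gamma,A,B)$ is an instance of \Pair, where $\Gamma$ has length $T$ and width $W$. By symmetry we assume $1\le|B|\le|A|$. Runtimes of reductions exclude reading the input.

\subsection{The basic reduction, from programs to patterns}\label{sec:basic}

A \emph{gadget} is a pair $(u,\sigma)$ of a text and a pattern. It \emph{maps} a set $R$ of non-negative integers, called offsets, to a set $R'$ if
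\[ (p+R)\cdot\sigma \;=\; p+|u|+R' \]
whenever $u$ occurs in an infinite text starting at position $p$. If $(u,\sigma)$ maps $R$ to $R'$ and $(u',\sigma')$ maps $R'$ to $R''$, then $(uu',\sigma\sigma')$ maps $R$ to $R''$.

\paragraph{Instruction gadgets}
Let $w=2W+1$ and consider sets $R\subseteq\{0,\ldots,w-1\}$. For $0\le k<w$ define
\[ u:=1^w\,0,\qquad u_k:=1^k\,0\,1^{w-1-k}\,0 . \]
These words have length $w+1$. Starting at an offset $r<w$, the first symbol read in $u$ is a one. In $u_k$ it is a zero exactly if $r=k$. This gives the following gadgets.
\begin{itemize}
\item $\test(k,\alpha,\beta)$, for bits $\alpha,\beta$. The text is $u_k$ if $\alpha=0$ and $u$ otherwise. The pattern is $1\wild^w$ if $\beta=0$ and $\wild^{w+1}$ otherwise. The gadget removes $k$ from $R$ if $\alpha=\beta=0$, and changes nothing else. We put $\erase(k):=\test(k,0,0)$.
\item $\cpy(k):=(u_k,\;\opt\wild^{w+1})$, for $k\le w-2$. It adds $k+1$ to $R$ if $k\in R$, and changes nothing else.
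\item $\shift$ has the text $0^{W+1}$ and the empty pattern. If all offsets in $R$ exceed $W$, it decreases each of them by $W+1$.
\end{itemize}

\paragraph{Assignment gadgets}
Next we simulate a whole program. The text will depend only on the assignment $a$ to $x$, and the pattern only on the assignment $b$ to $y$.

\begin{lemma}\label{lem:simulate}
Let $\Gamma$ be a planar program of length $T$ and width $W$, not necessarily closed. There are texts $U(a)$ and patterns $\sigma(b)$, each computable in time $\Oh(TW^3)$, with these properties.
\begin{enumerate}
\item[(i)] For every $R\subseteq V_0$, the gadget $(U(a),\sigma(b))$ maps $R$ to $\Gamma(R)$, evaluated under $(a,b)$.
\item[(ii)] The lengths of $U(a)$ and $\sigma(b)$ do not depend on $a$ and $b$, and $|\sigma(b)|\le2|U(a)|=\Oh(TW^3)$.
\item[(iii)] $U(a)$ ends in $0$ and does not contain $1^{2W+2}$. Every $\opt$ in $\sigma(b)$ is followed by $\wild$.
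\end{enumerate}
\end{lemma}
\begin{proof}
We simulate one step of the program and concatenate the $T$ resulting gadgets. Node $i$ of the old layer is the offset $i\le W-1$. Node $j$ of the new layer is stored at the offset $W+1+j$. The offset $W$ is used for testing labels.

Consider an edge $(i,j)$ and put $z=W+1+j$. Let $(\alpha,\beta)$ be $(1,0)$ if its label is ``true''. If the label is a literal with value $v$, let $(\alpha,\beta)$ be $(v,0)$ for a literal in $x$ and $(0,v)$ for a literal in $y$. The \emph{transfer} along $(i,j)$ is the following sequence of instructions:
\begin{quote}
$\cpy(i)$; then, for $k=i+1,\ldots,z-1$: $\test(k,\alpha,\beta)$ if $k=W$, then $\cpy(k)$, then $\erase(k)$.
\end{quote}
Suppose that the current set has no offset strictly between $i$ and $z$. If $i$ is present, a copy of it travels upwards, is tested at $W$, and leaves nothing behind. So the transfer adds $z$ if $i$ is present and the label is true, and it has no other effect.

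Now go through $i=W-1,\ldots,0$. For each $i$, perform the transfers along the edges $(i,j)$ in decreasing order of $j$, and then apply $\erase(i)$. We check that the supposition holds at each transfer along $(i,j)$. The offsets $i+1,\ldots,W-1$ have been erased, and $W$ is absent. Any larger offset that is present has the form $W+1+j'$ for an earlier edge $(i',j')$. Either $i'=i$ and $j'>j$, or $i'>i$, in which case planarity gives $j'\ge j$. Hence this offset is at least $z$, as required. Moreover, no earlier instruction has changed whether $i$ is present.

At the end, the set consists exactly of the offsets $W+1+j$ for which $j$ is reachable. One $\shift$ completes the step and proves (i).

A step has fewer than $2W$ transfers. Each has $\Oh(W)$ instructions of length $\Oh(W)$. The sequence of instructions is fixed, except that $\alpha$ depends on $a$ and $\beta$ on $b$. Properties (ii) and (iii) now follow from the form of the instruction gadgets.
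\end{proof}

\paragraph{Construction of text and pattern}
We apply Lemma~\ref{lem:simulate} to $\Gamma^\vee$, which has width at most $W+2$, and put $M:=2W+6$. Then no $U(a)$ contains $1^M$. Define
\[ X(a):=1^M\,0\,U(a),\qquad L:=|X(a)|=\Oh(TW^3). \]
Given integers $g,K\ge1$ and lists $a_1,\ldots,a_{g+K}\in A$ and $b_1,\ldots,b_g\in B$, let
\begin{align*}
 Z&:=X(a_1)\,X(a_2)\cdots X(a_{g+K})\;1^M,\\
 \pi&:=1^M\wild\wild\,\sigma(b_1)\;\;\wild^{M+1}\sigma(b_2)\;\cdots\;\wild^{M+1}\sigma(b_g)\;\;1^M .
\end{align*}
We call $h\in\{0,\ldots,K\}$ a \emph{good shift} if $\Gamma$ accepts $(a_{h+i},b_i)$ for some $i\in[g]$.

\begin{lemma}\label{lem:scan}
If $h$ is a good shift, then $\pi$ matches the part of $Z$ between the positions $hL$ and $(h+g)L+M$. In this match, the position after $\sigma(b_i)$ is $(h+i)L$ or $(h+i)L+1$ for every $i\in[g]$. If there is no good shift, then $\pi$ matches no substring of $Z$.
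\end{lemma}
\begin{proof}
Extend $Z$ by infinitely many zeros. The word $1^M$ starts exactly at the positions $hL$ with $0\le h\le g+K$, so every match of $\pi$ starts at one of them.

Suppose first that $h\le K$. After $1^M\wild\wild$ we are at offset 1 relative to the start of $U(a_{h+1})$. This is the state in which $\mathit{wait}$ is true and $\mathit{done}$ is false. The gadget $(1^M0,\wild^{M+1})$ maps every set to itself. By Lemma~\ref{lem:simulate} and induction, the set of positions after $\sigma(b_i)$ is therefore $(h+i)L+R_i$, where
\[ R_i=\begin{cases}\{0,1\}&\text{if $\Gamma$ accepts $(a_{h+i'},b_{i'})$ for some $i'\le i$,}\\ \{1\}&\text{otherwise.}\end{cases} \]
The final $1^M$ can be read from position $(h+g)L$ but not from $(h+g)L+1$. So the match can be completed if and only if $h$ is good.

Now suppose that $h>K$. If $h=g+K$, then the initial $1^M$ already reads the last ones of the text. Otherwise $i:=g+K-h$ satisfies $1\le i<g$. The same induction shows that after $\sigma(b_i)$ we are at position at least $(g+K)L$, and the following $\wild^{M+1}$ passes all remaining ones. In both cases the final $1^M$ cannot be read.
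\end{proof}

To pass from substrings to whole strings, put $D:=KL$ and
\[ \hat Z:=0^{2D}\,Z\,0^{2D},\qquad \hat\pi:=(\opt\wild)^D\,\wild^D\;\pi\;\wild^D\,(\wild\opt)^D . \]
Both $\pi$ and $\hat\pi$ are separated.

\begin{lemma}\label{lem:pad}
The pattern $\hat\pi$ matches $\hat Z$ if and only if there is a good shift. In that case the match can be chosen to extend the one in Lemma~\ref{lem:scan}.
\end{lemma}
\begin{proof}
Let $h$ be a good shift. Since $hL\le D$, the prefix $(\opt\wild)^D$ can read exactly $D+hL$ of the leading zeros. Then $\wild^D$ takes us to position $hL$ of $Z$, from where we match $\pi$. This leaves $(K-h)L\le D$ symbols of $Z$ and the trailing zeros, which are matched symmetrically.

Conversely, if $\hat\pi$ matches $\hat Z$, then $\pi$ matches a substring of $\hat Z$. This substring begins and ends with a one, so it lies in $Z$, and Lemma~\ref{lem:scan} applies.
\end{proof}

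\paragraph{Standard lists}
In the rest of Section~\ref{sec:general}, the $b_i$ enumerate $B$, and the $a_i$ enumerate $A$ twice in the same order. Thus $g=|B|$ and $K=2|A|-|B|\ge|A|$. As $h$ varies, every $b_i$ meets every element of $A$. So a good shift exists if and only if $(\Gamma,A,B)$ is a yes-instance. The strings $Z,\hat Z,\hat\pi$ have length $\Oh(|A|L)$, and $\pi$ has length $\Oh(|B|L)$.

\subsection{From patterns to curves, discrete and continuous case}\label{sec:curves}

\paragraph{Construction of the curves}
The \emph{spike} of height $v$ is the curve
\[ \spike(v):=0\circ v\circ 0\quad\text{for even $v$},\qquad \spike(v):=1\circ v\circ 1\quad\text{for odd $v$}. \]
Its middle vertex is its \emph{peak}, and the other two vertices are its \emph{feet}. Text symbols get even heights and pattern symbols get odd heights:
\begin{center}
\begin{tabular}{c|cc|ccc}
 & \multicolumn{2}{c|}{text} & \multicolumn{3}{c}{pattern}\\
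symbol & $0$ & $1$ & $\opt$ & $\wild$ & $1$\\ \hline
height & 6 & 8 & 5 & 7 & 9
\end{tabular}
\end{center}
We also use two \emph{fillers},
\[ F_P:=\spike(2)\circ\spike(4)\circ\spike(2),\qquad F_Q:=\spike(3). \]
For a text $t$, the curve $P(t)$ starts with $F_P$ and continues, for each symbol of $t$, with the spike of that symbol followed by $F_P$. For a pattern $\sigma$, the curve $Q(\sigma)$ is built in the same way with $F_Q$. Note that $P(t)$ has values in $[0,8]$ and even vertices, while $Q(\sigma)$ has values in $[1,9]$ and odd vertices.

\paragraph{Correctness}
We first turn a match into a discrete traversal.

\begin{lemma}\label{lem:complete}
If a separated pattern $\sigma$ matches $t$, then $\ddfr(P(t),Q(\sigma))\le1$.
\end{lemma}
\begin{proof}
We use two moves of width 1, each starting and ending at the values $(0,1)$. In the first move, two spikes whose heights differ by one are traversed in parallel. In the second, $P(t)$ traverses $\spike(2)$ while $Q(\sigma)$ waits at a foot.

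Let $\phi$ be the match. We traverse the spikes of $t_i$ and $\sigma_{\phi(i)}$ in parallel. By (M2), their heights are $(6,5)$, $(6,7)$, $(8,7)$, or $(8,9)$.

Consider the gap between two consecutive such pairs, or before the first, or after the last. In $P(t)$ it is one copy of $F_P$. By (M1) and since $\sigma$ is separated, in $Q(\sigma)$ it is either $\spike(3)$ or $\spike(3)\circ\spike(5)\circ\spike(3)$. In the first case we pair $\spike(4)$ with $\spike(3)$ and use the second move for both copies of $\spike(2)$. In the second case we pair the heights $2,4,2$ with $3,5,3$.
\end{proof}

We prove the converse for continuous traversals, in a form that also serves Section~\ref{sec:imbalanced}. Consider a continuous traversal of a subcurve of $P(t)$ and all of $Q(\sigma)$. Let $p(\tau)$ and $q(\tau)$ be the two values at time $\tau$. We call the traversal \emph{admissible} if $|p(\tau)-q(\tau)|<3$ whenever one of the two points is at a vertex of $P(t)$ or $Q(\sigma)$, respectively. Every traversal of width less than 3 is admissible.

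\begin{lemma}\label{lem:sound}
If a subcurve $P'$ of $P(t)$ has an admissible traversal with $Q(\sigma)$, then $\sigma$ matches the substring of $t$ formed by the symbols whose peaks lie on $P'$. In particular, if $\sigma$ does not match $t$, then $\dfr(P(t),Q(\sigma))\ge3$.
\end{lemma}
\begin{proof}
The parameters at which $Q(\sigma)$ exceeds 3 form disjoint open intervals, one inside the spike of each pattern symbol. The parameters at which $P(t)$ exceeds 4 likewise form one open interval inside the spike of each text symbol. We call these intervals the \emph{tips} of the symbols.

For each symbol $t_i$ whose peak lies on $P'$, choose a time $\tau_i$ at which we are at this peak. Then $p(\tau_i)\ge6$, so $q(\tau_i)>3$. Hence we are in the tip of some pattern symbol, whose index we call $\phi(i)$.

The map $\phi$ is non-decreasing because the traversal is monotone. Between $\tau_i$ and $\tau_{i+1}$ we visit a vertex $0$ of $P(t)$. At that moment $q<3$, so we have left the tip of $\sigma_{\phi(i)}$. Thus $\phi$ is strictly increasing. If $t_i=1$, then $q(\tau_i)>5$, and so $\sigma_{\phi(i)}\neq\opt$. This is the second half of (M2).

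Now let $\sigma_j\ne\opt$. Choose times $\tau^-<\tau<\tau^+$ at which we are at the first foot, the peak, and the second foot of its spike. Since $q(\tau)\ge7$, we have $p(\tau)>4$, so at time $\tau$ we are in the tip of some $t_i$. Since $q(\tau^\pm)=1$, we have $p(\tau^\pm)<4$. Hence we are before this tip at time $\tau^-$ and after it at time $\tau^+$. It follows that the peak of $t_i$ lies on $P'$ and that $\tau^-<\tau_i<\tau^+$. Therefore $\phi(i)=j$, which proves (M1).

Finally, if $\sigma_j=1$, then $q(\tau)=9$ and $p(\tau)>6$, so $t_i=1$. As $i$ is the only preimage of $j$, this is the first half of (M2).
\end{proof}

Applying Lemmas~\ref{lem:pad}, \ref{lem:complete}, and~\ref{lem:sound} to $P(\hat Z)$ and $Q(\hat\pi)$ with the standard lists gives the reduction.

\begin{theorem}\label{thm:reduction}
From an instance $(\Gamma,A,B)$ of \Pair\ with $|B|\le|A|$ one can compute, in time $\Oh(|A|\,TW^3)$, two curves with $\Oh(|A|\,TW^3)$ vertices from $\{0,\ldots,9\}$. They satisfy $\ddfr\le1$ on yes-instances and $\dfr\ge3$ on no-instances.
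\end{theorem}

\paragraph{Proof of Theorem~\ref{thm:main}}
We may assume $\delta<1$. Given a program of size $S$ on $N$ variables, add a dummy variable if $N$ is odd. Split the variables into halves $x,y$, and let $A$ and $B$ contain all assignments to them. Theorem~\ref{thm:reduction} yields curves with $n=\Oh(2^{N/2}S^3)$ vertices. A $(3-\eps)$-approximation of either distance tells us whether the program is satisfiable. If it runs in time $\Oh(n^{2-\delta})$, the total time is $\Oh^*(2^{(1-\delta/2)N})$, which refutes \PSETH. \qed

\medskip
For a formula of size $s$, Lemma~\ref{lem:formula} gives $TW^3=\Oh(s\log^3s)$. This is the bound quoted in the introduction.

\subsection{Generalization to imbalanced numbers of vertices}\label{sec:imbalanced}

The padding made $\hat\pi$ as long as $\hat Z$. In the plane we can do without it, by giving the shorter curve a point from which it sees all of the longer one. In this subsection $\|\cdot\|$ is the $\ell_\infty$-norm unless stated otherwise.

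Let $\psi\colon\R\to\R^2$ run around the boundary of $[-1,1]^2$ at unit speed and with period 8, where
\[ \psi(0)=(1,-1),\quad\psi(2)=(1,1),\quad\psi(4)=(-1,1),\quad\psi(6)=(-1,-1). \]

\begin{lemma}\label{lem:wrap}
For $p,q\in\R$ let $\Delta=\|\psi(p)-2\psi(q)\|$.
\begin{enumerate}
\item[(i)] If $p$ is an even integer and $|p-q|\le1$, then $\Delta\le1$.
\item[(ii)] If $p-q\equiv4\pmod 8$, then $\Delta=3$.
\item[(iii)] If $p$ is an even integer or $q$ is an odd integer, and $3\le|p-q|\le5$, then $\Delta\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (ii) we have $\psi(p)=-\psi(q)$. For the other cases, note that adding 2 to both $p$ and $q$ rotates the picture by a right angle. So we may assume $p=2$ or $q=1$.

Let $p=2$, so that $\psi(p)=(1,1)$. For $q\in[1,3]$, the point $2\psi(q)$ lies on the path $(2,0)\circ(2,2)\circ(0,2)$, which gives (i). For $q\in[5,7]$ modulo 8, one coordinate of $2\psi(q)$ is $-2$, which gives (iii).

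Let $q=1$, so that $2\psi(q)=(2,0)$. For $p\in[4,6]$ modulo 8, the first coordinate of $\psi(p)$ is $-1$, which gives the rest of (iii).
\end{proof}

Let $P^\circ$ be the image of $P(Z)$ under $\psi$, with a vertex wherever $P(Z)$ has or passes an even value. Let $Q^\circ$ be the image of $Q(\pi)$ under $2\psi$, with a vertex wherever $Q(\pi)$ has or passes an integer value. These are polygonal curves, and the numbers of vertices grow only by a constant factor. Put $Q':=(0,0)\circ Q^\circ\circ(0,0)$.

\begin{lemma}\label{lem:imbalanced}
If there is a good shift, then $\ddfr(P^\circ,Q')\le1$. Otherwise $\dfr(P^\circ,Q')\ge3$.
\end{lemma}
\begin{proof}
Given a good shift, $\pi$ matches a substring $t$ of $Z$, and $P(t)$ is a subcurve of $P(Z)$. The origin has distance 1 from every point of $P^\circ$. So $Q'$ can wait there while we traverse the parts before and after $P(t)$.

In between we follow the traversal of Lemma~\ref{lem:complete}. We refine each of its moves by going along
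\[ (0,1),\ (2,1),\ (2,3),\ (4,3),\ (4,5),\ \ldots \]
up to the required pair of values and back. In each step one curve moves by 2 while the other waits at the midpoint. Hence every visited pair of vertices has values $(p,q)$ with $p$ even and $|p-q|\le1$. By Lemma~\ref{lem:wrap}(i), the width is at most 1.

Conversely, take a continuous traversal of $(P^\circ,Q')$ of width less than 3 and restrict it to the time spent on $Q^\circ$. This gives a traversal of a subcurve of $P(Z)$ and all of $Q(\pi)$, with values $p(\tau)$ and $q(\tau)$. By Lemma~\ref{lem:wrap}(ii), the continuous function $p-q$ stays in one connected component of $\R\setminus(4+8\mathbb Z)$.

The curve $Q(\pi)$ attains both 9 and 1. So $p-q$ takes a value in $[-9,-1]$ and a value in $[-1,7]$. The only component meeting both intervals is $(-4,4)$. Lemma~\ref{lem:wrap}(iii) now shows that the traversal is admissible. By Lemmas~\ref{lem:sound} and~\ref{lem:scan}, there is a good shift.
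\end{proof}

\paragraph{Proof of Theorem~\ref{thm:imbalanced}}
Fix $\gamma$ and $\kappa$, and assume $\delta<1$. Let $x$ consist of $\lceil N/(1+\gamma)\rceil$ variables and $y$ of the others. Let $A$ and $B$ contain all assignments. Then $P^\circ$ has $n=\Theta(|A|L)$ vertices, and $Q'$ has $m$ vertices with $|B|\le m=\Oh(|B|L)$. By Lemma~\ref{lem:small} we may assume $L=\Oh(S^3)=\Oh(2^{3\xi N})$. Hence
\[ \log n=\frac{N}{1+\gamma}+\Oh(\xi N+1),\qquad \log m=\frac{\gamma N}{1+\gamma}+\Oh(\xi N+1). \]
For small $\xi$ and large $N$ this gives $m\le n$ and $n^{\gamma-\kappa}\le m\le n^{\gamma+\kappa}$.

The construction takes time $\Oh^*(2^{N/(1+\gamma)})$, and $(nm)^{1-\delta}=\Oh^*(2^{(1-\delta)N})$. By Lemma~\ref{lem:imbalanced}, the excluded algorithm would refute \PSETH. In the Euclidean norm, the same curves have $\ddfr\le\sqrt2$ or $\dfr\ge3$, which gives the second claim. \qed

\subsection{The limit of gadget reductions}\label{sec:limit}

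For a closed program, Lemma~\ref{lem:simulate} says that $\sigma(b)$ matches $U(a)$ exactly if $(a,b)$ is accepted. So the curves $P(U(a))$ and $Q(\sigma(b))$ evaluate the program by their \Fr distance. For the discrete distance the converse holds as well.

\begin{proposition}\label{prop:converse}
Given $\ell,d,\beta$, and an integer $\Delta$, one can construct a closed planar program of size $(\ell d\beta)^{\Oh(1)}$ with the following behavior. It reads two curves $P,Q$, each with $\ell$ vertices in $\mathbb Z^d$ and $\beta$-bit coordinates, and accepts if and only if $\ddfr(P,Q)^2\le\Delta$ in the Euclidean norm.
\end{proposition}
\begin{proof}
Take the nodes $(i,j)\in[\ell]^2$. Add the edges from $(i,j)$ to $(i+1,j)$ and to $(i,j+1)$, and the paths $(i,j)\to(i+\frac12,j+\frac12)\to(i+1,j+1)$, whenever the last node lies in $[\ell]^2$. Arrange the nodes in layers by the sum of their coordinates, and order each layer by the first coordinate. Then no two edges cross. Paths from $(1,1)$ to $(\ell,\ell)$ correspond to discrete traversals.

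Let $p_i$ and $q_j$ denote the vertices of $P$ and $Q$. Addition, multiplication, iterated addition, and comparison of integers are in uniform $\mathsf{NC}^1$. So the test $\|p_i-q_j\|^2\le\Delta$ has a formula of size $(d\beta)^{\Oh(1)}$, and by Lemma~\ref{lem:formula} a closed planar program. Replace the node $(i,j)$ by this program, and each half-integer node by a path. Pad all replacements to the same length and stack those of one layer in their order. The result is planar and has the required behavior.
\end{proof}

Suppose that a reduction maps $a$ and $b$ separately to curves of polynomial bit size and tests the pair by their discrete \Fr distance. By the proposition, the problem it starts from reduces to \Pair, with the encodings of the curves as assignments. Theorem~\ref{thm:reduction} therefore already covers every such problem.

This also gives a statement that needs no hypothesis. If the \Fr distance on the line has an $\Oh(n^{2-\delta})$-time $(3-\eps)$-approximation with $\delta<1$, then, given two sets of $k$ curves as in the proposition, one can decide \emph{exactly} whether some pair has discrete \Fr distance at most $\sqrt\Delta$ in time $k^{2-\delta}(\ell d\beta)^{\Oh(1)}$.

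\section{Realistic inputs: $c$-packed curves}\label{sec:packed}

We choose long lists with a small range of shifts. The intended traversal then keeps the two curves nearly in step, so we can spread them out along a second coordinate. As in~\cite{Bri14}, we first cut the instance into groups.

\paragraph{Construction}
Assume that $N$ is even and $0<\eps<1$. Let $A$ and $B$ contain all assignments to the two halves of the variables. Let $K\le2^{N/2}$ be a power of two, and partition $A$ and $B$ into groups of size $K$. For each pair of groups $A'\subseteq A$ and $B'\subseteq B$, append $A'$ twice (in the same order) to the list of the $a_i$, and append $B'$ twice to the list of the $b_i$. Finally, append $K$ arbitrary elements of $A$ to the first list. Thus $g=2\cdot2^N/K$.

Under the shifts $0,\ldots,K-1$, each element of the first copy of $B'$ meets all of $A'$. So a good shift exists if and only if the program is satisfiable. We build $\hat Z$ and $\hat\pi$ from these lists as in Section~\ref{sec:basic}, and divide them into \emph{blocks}.
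\begin{itemize}
\item In $\hat Z$, block 0 is the left padding, block $i\in[g+K]$ is $X(a_i)$, and block $g+K+1$ is the rest.
\item In $\hat\pi$, block 0 is the left padding, block $i\in[g]$ continues up to the end of $\sigma(b_i)$, and block $g+1$ is the rest.
\end{itemize}
In $P(\hat Z)$ and $Q(\hat\pi)$, the spike of a symbol and the filler after it belong to the block of that symbol. The first filler belongs to block 0. Put $\eta:=\eps/9$, and give every vertex of block $i$ the second coordinate $\eta\lfloor i/K\rfloor$. Call the resulting plane curves $\tilde P$ and $\tilde Q$.

\paragraph{Analysis}
Constants in the following lemma may depend on $\eps$.

\begin{lemma}\label{lem:packed}
The curves $\tilde P$ and $\tilde Q$ have $\Oh(gL)$ vertices, and $\tilde P$ has $\Omega(gL)$. Moreover:
\begin{enumerate}
\item[(i)] Both curves are $\Theta(KL)$-packed.
\item[(ii)] If the program is satisfiable, then $\ddfr(\tilde P,\tilde Q)\le1+\eps/3$.
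\item[(iii)] Otherwise $\dfr(\tilde P,\tilde Q)\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first and last block of each curve have $\Oh(KL)$ vertices. Every other block has $\Oh(L)$ vertices, and in $\tilde P$ it has $\Theta(L)$. Since $K\le g$, the size bounds follow.

(i) The vertices lie on horizontal lines with spacing $\eta$, and each line carries $\Oh(KL)$ vertices. Every edge has length at most 10 and stays on one line or joins two neighboring lines. A ball of radius $r$ thus meets $\Oh((1+r/\eta)KL)$ edges, each in a piece of length at most $\min\{2r,10\}$. The total is $\Oh(KLr/\eta)$. On the other hand, block 0 has length $\Omega(KL)$ and lies in a ball of radius 5.

(ii) Take a good shift $h$ and the match from Lemma~\ref{lem:pad}. By Lemma~\ref{lem:scan}, for $0\le i\le g$ the match is at position $(h+i)L$ or $(h+i)L+1$ of $Z$ after block $i$ of the pattern. Hence block $i$ of the pattern reads only text from the blocks $i,\ldots,i+K+1$.

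The traversal of Lemma~\ref{lem:complete} pairs the spikes of matched symbols. It pairs the filler after a text symbol with the filler after its partner, and possibly with one skipped $\opt$ and the next filler. So the block numbers of simultaneously visited vertices differ by at most $K+2\le3K$. Their second coordinates then differ by at most $3\eta$, and the width is at most $1+3\eta$.

(iii) Projecting to the first coordinate does not increase distances, and it gives back $P(\hat Z)$ and $Q(\hat\pi)$. Now apply Lemmas~\ref{lem:pad} and~\ref{lem:sound}.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:packed}}
Since $(3-\eps)(1+\eps/3)<3$, a $(3-\eps)$-approximation decides satisfiability. Fix $\gamma$ and $\kappa$, assume $\delta<1$, and choose $K=\Theta(2^{\gamma N/(1+\gamma)})$. Lemma~\ref{lem:packed} gives
\[ n=\Theta\big(2^{N/(1+\gamma)}L\big),\qquad c=\Theta\big(2^{\gamma N/(1+\gamma)}L\big). \]
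By Lemma~\ref{lem:small} we may assume $L=\Oh(2^{3\xi N})$. For small $\xi$ and large $N$ we then have $n^{\gamma-\kappa}\le c\le n^{\gamma+\kappa}$. The construction takes time $\Oh^*(2^{N/(1+\gamma)})$, and $(cn)^{1-\delta}=\Oh^*(2^{(1-\delta)N})$. So the excluded algorithm would refute \PSETH. \qed

\section{Conclusion}

The threshold 3 for strongly subquadratic approximation of the \Fr distance does not depend on the hardness of CNFs or of Orthogonal Vectors. It holds, already on the line, as long as planar branching programs resist exponentially faster satisfiability algorithms. Three questions remain open.

\begin{enumerate}
\item Can planarity be dropped from the hypothesis? By Proposition~\ref{prop:converse}, a proof with discrete gadgets would amount to a polynomial simulation of general programs by planar ones, after separate preprocessing of the two halves of the input.
\item Does a strongly subquadratic $(3-\eps)$-approximation imply a strongly subquadratic exact algorithm for two long curves?
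\item What is the right factor for imbalanced curves in the Euclidean plane? In particular, does Blank's factor $1+\sqrt2-\eps$ hold under \PSETH?
\end{enumerate}

\end{document}
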